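# A short proof that the storyplan problem is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binucci et al. proved that deciding whether an $n$-vertex graph has a storyplan is NP-complete, and that it cannot be done in time $2^{o(n)}$ unless the Exponential Time Hypothesis (ETH) fails. We give a much shorter proof of hardness. It encodes an ordering problem directly in the order in which the vertices appear, using one triangle, three twin vertices per element, and one $K_{2,3}$ per constraint. The same proof gives the hardness of straight-line storyplans.

## 1. Introduction

Let $G=(V,E)$ be a graph on $n$ vertices, and let $\tau:V\to\{1,\dots,n\}$ be an order of its vertices. A vertex $v$ *appears* at step $\tau(v)$. It is *visible* from that step through step $\max_{u\in N[v]}\tau(u)$, and then it *disappears*. In words, a vertex stays until all its neighbours have appeared. Let $G_i$ be the subgraph induced by the vertices visible at step $i$.

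A *storyplan* of $G$ is an order $\tau$ together with planar drawings $D_1,\dots,D_n$ of $G_1,\dots,G_n$, called *frames*, such that each vertex and each edge is drawn identically in all frames that contain it. It is *straight-line* if all edges are drawn as segments. The problem **StoryPlan** asks whether a given graph has a storyplan.

**Theorem 1** (Binucci et al. [1]). *StoryPlan is NP-complete. It can be solved in time $2^{O(n\log n)}$, but not in time $2^{o(n)}$ unless ETH fails.*

### Previous proofs

The hardness proof in [1] reduces from One-in-Three 3SAT. It uses variable gadgets, wire gadgets, and a nine-vertex clause gadget built on the octahedron. Its correctness proof has four parts:

1. a structure lemma that splits each $K_{3,3}$ into a "fixed" and a "flexible" side;
2. the propagation of these states along the wires;
3. an analysis showing that exactly one side of each clause gadget is flexible;
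4. a drawing of each clause gadget in several stages, with the remaining visible vertices enclosed in a suitable face at each stage.

Dobler, Holzmüller and Nöllenburg [2] proved that the straight-line version is NP-hard. They keep the same graph and parts 1–3, and replace part 4 by two eight-frame constructions. Fiala, Firman, Liotta, Wolff and Zink [3] proved NP-completeness of the variants with outerplanar or acyclic frames, reducing from Positive One-in-Three 3SAT with an eighteen-vertex clause gadget. To my knowledge, the reduction in [1] is the only one previously given for StoryPlan itself.

### What is new

The contribution is the reduction in Section 2. It needs none of the four parts above, and it uses no result from [1–3]. One direction uses only the nonplanarity of $K_{3,3}$. The other uses one fixed straight-line placement of the vertices, which does not depend on the solution. The reduction gives both hardness statements of Theorem 1 and, with no further work, the hardness theorem of [2].

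Sections 3 and 4 contain standard material, included to make the proof of Theorem 1 complete. Section 3 shows that the source problem is hard under a linear-size reduction, which is the step that [1] cites for its own source problem. Section 4 gives the upper bounds, following [1].

Two ideas have precedents. If two vertices are never visible together, then their common neighbours are all visible at some step. This observation appears in the treatment of complete bipartite graphs in [1]. Betweenness constraints were used to prove hardness of an interval-graph problem by Golumbic, Kaplan and Shamir [4].

## 2. The reduction

An instance of **Non-Betweenness** consists of a finite set $X$ and a set $C$ of triples $(u,v,w)$ of distinct elements of $X$. We call $v$ the *middle* of the triple and $u,w$ its *ends*. A *solution* is a linear order of $X$ in which no triple has its middle between its ends. This problem is NP-complete (see [5, 10] or Section 3).

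**Construction.** Let $H$ be the disjoint union of a triangle $T$ and, for each $c\in C$, a $K_{2,3}$ with sides $A_c$ and $B_c$, where $|A_c|=2$ and $|B_c|=3$. To obtain $G$, add three new vertices for each $x\in X$, called the *copies* of $x$. Each copy of $x$ has the neighbourhood

$$
N_x \;=\; V(T)\;\cup \bigcup_{c\,:\;x\text{ is an end of }c} A_c \;\;\cup \bigcup_{c\,:\;x\text{ is the middle of }c} B_c .
$$

The graph $G$ has $3+3|X|+5|C|$ vertices.

**Lemma 2.** *If $G$ has a storyplan, then $(X,C)$ has a solution.*

*Proof.* Fix $x\in X$. The triangle $T$ and the three copies of $x$ contain a $K_{3,3}$, so these six vertices are never all visible at once. Hence, when the last of them, say $b$, appears, another one, say $a$, has already disappeared. Then $a$ and $b$ are nonadjacent, so both are copies of $x$.

Let $t_x$ be the last step at which $a$ is visible. Every vertex of $N_x$ has appeared by then, because it is a neighbour of $a$. It has not yet disappeared, because it is a neighbour of $b$. Thus

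$$
\text{at step } t_x, \text{ a copy of } x \text{ and all of } N_x \text{ are visible.} \tag{$*$}
$$

Order $X$ by the numbers $t_x$, breaking ties arbitrarily. Suppose that some triple $c=(u,v,w)$ has $v$ between $u$ and $w$. By $(*)$, the set $A_c$ is visible at steps $t_u$ and $t_w$, and therefore also at step $t_v$. By $(*)$ again, $B_c$ and a copy $v'$ of $v$ are visible at step $t_v$. That frame contains a $K_{3,3}$ with sides $A_c\cup\{v'\}$ and $B_c$, a contradiction. ∎

**Lemma 3.** *If $(X,C)$ has a solution, then $G$ has a straight-line storyplan.*

*Proof.* **The order.** First let $T$ and all the sets $B_c$ appear. Then go through $X$ in the order of the solution, with one round per element. In the round of $x$, the vertices of $N_x$ that have not yet appeared come first, followed by the three copies of $x$. This order has two properties.

(i) *Each frame contains at most one copy.* Indeed, a copy appears after all its neighbours, so it is visible only at its own step.

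(ii) *No vertex of $A_c$ is visible together with a copy of the middle of $c$.* Indeed, the vertices of $A_c$ appear in the round of the earlier end of $c$, and they disappear right after the round of the later end. The round of the middle lies outside this range.

**The drawing.** Put all copies at a single point $o$, as (i) permits, and draw all edges as segments. Give each component of $H$ its own *wedge*, a closed triangular region with a corner at $o$, so that distinct wedges meet only in $o$.

- In the wedge of $T$, put two vertices of $T$ at the corners other than $o$, and the third in the interior.
- In the wedge of $c$, put $A_c$ at the corners other than $o$, and $B_c$ at three interior points of the median from $o$. This draws the $K_{2,3}$ without crossings. Move the points of $B_c$ slightly, keeping this property, so that no two of them are collinear with $o$.

Every edge of $G$ lies in one wedge, so we can check each frame one wedge at a time. The wedge of $T$ shows part of a planar drawing of $K_4$. Consider the wedge of $c$. If a copy of the middle of $c$ is visible, then by (ii) this wedge shows only the star from $o$ to $B_c$. Otherwise it shows part of the planar $K_{2,3}$, and possibly the edges from $o$ to $A_c$, which run along the sides of the wedge. So every frame is planar. No vertex or edge ever moves, so we have a storyplan. ∎

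Lemmas 2 and 3 prove that StoryPlan and its straight-line version are NP-hard.

## 3. The source problem and the ETH bound

For the ETH bound we need a linear-size reduction from 3SAT to Non-Betweenness. The following is a variant of the standard hardness proof for Betweenness, due to Opatrny [10].

**Lemma 4.** *Given a 3-CNF formula with $N$ variables and $M$ clauses, one can construct in polynomial time an instance $(X,C)$ with $|X|+|C|=O(N+M)$ that has a solution if and only if the formula is satisfiable.*

*Proof.* We may assume that each clause has three distinct literals. (While a clause $K$ is too short, replace it by $K\vee y$ and $K\vee\neg y$, where $y$ is a new variable.)

Write $[u,v,w]$ for the pair of triples $(v,u,w)$ and $(u,w,v)$. Together they say exactly that $v$ *is* between $u$ and $w$. Let $X$ consist of all literals, two elements $z$ and $f$, and two elements $p_K,q_K$ for each clause $K$. Impose $[y,z,\neg y]$ for each variable $y$. For each clause $K=\ell_1\vee\ell_2\vee\ell_3$, impose

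$$
[\ell_1,p_K,\ell_2],\qquad [p_K,q_K,\ell_3],\qquad [f,z,q_K].
$$

Given a solution, reverse it if necessary so that $f<z$, and call a literal true if it is greater than $z$. The constraints $[y,z,\neg y]$ make this a truth assignment. It satisfies each clause $K$, because

$$
z<q_K<\max(p_K,\ell_3)\le\max(\ell_1,\ell_2,\ell_3).
$$

Conversely, given a satisfying assignment, place $X$ on the real line. Put $z$ at $0$, the true literals at distinct positive integers, and $f$ and the false literals at distinct negative integers. Put

$$
p_K=\max(\ell_1,\ell_2)-\tfrac12,\qquad q_K=\max(p_K,\ell_3)-\tfrac14 .
$$

We have $|\ell_1-\ell_2|\ge1$, $|p_K-\ell_3|\ge\frac12$, and $q_K\ge\max(\ell_1,\ell_2,\ell_3)-\frac34>0$. So every constraint holds with strict inequalities. Sorting $X$ by position, with ties broken arbitrarily, gives a solution. ∎

Lemmas 2–4 turn a 3-CNF formula into an equivalent instance of StoryPlan with $n=O(N+M)$ vertices. Unless ETH fails, 3SAT cannot be solved in time $2^{o(N+M)}$ [6, 7]. Hence, unless ETH fails, neither StoryPlan nor its straight-line version can be solved in time $2^{o(n)}$.

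## 4. The upper bounds

The *embedding* of a planar drawing of a possibly disconnected graph records the clockwise order of the edges at each vertex, the boundary walks of each face, and which face is unbounded. An isolated vertex counts as a boundary walk. We use two standard facts; see [9] for background and [8] for embeddings of disconnected graphs.

- **(E1)** If two planar drawings of a graph have the same embedding, then a homeomorphism of the plane maps one onto the other, respecting the names of vertices and edges.
- **(E2)** An embedding of a graph with at most $n$ vertices can be written with $O(n\log n)$ bits. In polynomial time one can test whether such a record comes from a planar drawing, and one can compute its restriction to any subgraph.

**Lemma 5.** *An order $\tau$ extends to a storyplan if and only if there are embeddings $\mathcal E_1,\dots,\mathcal E_n$ of $G_1,\dots,G_n$ such that, for each $i<n$, the embeddings $\mathcal E_i$ and $\mathcal E_{i+1}$ agree on $G_i\cap G_{i+1}$.*

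*Proof.* The frames of a storyplan give such embeddings. Conversely, let $D_1$ be a drawing with embedding $\mathcal E_1$. Given $D_i$ with embedding $\mathcal E_i$, take any drawing $D$ with embedding $\mathcal E_{i+1}$. By (E1), a homeomorphism $h$ maps the drawing of $G_i\cap G_{i+1}$ in $D$ onto its drawing in $D_i$. Since the clockwise orders agree, $h$ can be taken to preserve orientation. Then $D_{i+1}=h(D)$ has embedding $\mathcal E_{i+1}$ and agrees with $D_i$ on their common subgraph. Each vertex and each edge is visible during an interval of steps, so it is drawn identically in all its frames. ∎

By (E2), the order and the embeddings form a certificate that can be checked in polynomial time. Hence StoryPlan is in NP.

For the algorithm, try all $n!$ orders. For each order, form a layered directed graph whose $i$-th layer consists of the $2^{O(n\log n)}$ embeddings of $G_i$. Add an arc from an embedding in layer $i$ to one in layer $i+1$ whenever they agree on $G_i\cap G_{i+1}$. By Lemma 5, it suffices to search for a path from the first layer to the last. The total time is $2^{O(n\log n)}$. This completes the proof of Theorem 1. ∎
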